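\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\DGInj}{DGInj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cat}{\mathscr}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
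\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introdef}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Derived deformations with and without t-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genovese, Lowen and Van den Bergh showed that, along suitable morphisms of dg-rings, a deformation of a dg-category of derived injectives induces a deformation of the associated t-structure. We find the exact condition on a surjective base morphism under which their correspondence commutes with base change, and prove that the two deformation problems are then equivalent. Next we remove the t-structure. Their deformation problem extends to all pretriangulated categories whose hom-complexes are bounded below, and over a field or a regular ring it is controlled by the Hochschild complex, with no curvature. Finally, we construct a flat deformation of a Grothendieck category which does not induce a deformation of the unbounded derived category.
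\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $\theta\colon R\to S$ be a morphism of commutative dg-rings. An $S$-linear dg-category can be deformed by lifting it along $S\otimes_R-$, which gives \emph{left deformations}, or along the coextension of scalars $\cat A\mapsto\cat A_{(S)}=\RHom_R(S,\cat A)$. Genovese, Lowen and Van den Bergh \cite{GLV2} call a lift of the second kind which respects given t-structures a \emph{derived deformation}. Their main result \cite[Theorem 4]{GLV2} builds on the reconstruction of a left bounded t-structure from its derived injectives \cite{GLV1}. It says that a left deformation of a category of derived injectives is again such a category, and that it induces a derived deformation. The theorem needs five assumptions on $\theta$. These include coherence of $R$ and $S$ and conditions on the powers of the strict kernel, and the authors ask for purely cohomological conditions in their place \cite[\S5.3.1]{GLV2}.

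There have been two main advances since. Under similar assumptions on $\theta$, Genovese, Lowen, Symons and Van den Bergh \cite{GLSV} proved the converse. They deduced that, for a category $\cat B$ with a bounded t-structure over a field, the groups $\HH^m(\cat B)$ with $m\geq2$ classify first order derived deformations. Iwanari \cite{Iw1,Iw2} treated presentable categories with left and right complete t-structures. He showed that their deformations over Artin $\mathbb E_2$-algebras form the formal moduli problem attached to the Hochschild complex.

Without a t-structure one meets the curvature problem: a Hochschild class need not come from a left deformation \cite{KL}. The positive results for left deformations in \cite{DAGX,LV2,BKP} assume that hom-complexes are bounded \emph{above}. Lehmann and Lowen \cite{LL} interpret $\HH^2$ of an arbitrary category, by means of recollements instead of categories linear over the base.

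This paper examines the three restrictions in \cite{GLV2}: the assumptions on $\theta$, the presence of a t-structure, and left boundedness. We replace the first by an optimal condition, we replace the second by boundedness \emph{below} of the hom-complexes, and we show that the third cannot be dropped.

\subsection{A note on conventions and universes}
We work with $\infty$-categories \cite{HA} and use cohomological grading. Tensor products of complexes are derived. A \emph{ring} is a connective $\mathbb E_\infty$-ring, for instance a commutative dg-ring in nonpositive degrees. An \emph{$R$-linear category} is an $\infty$-category enriched in $\D(R)$, with hom-complexes $\cat A(X,Y)$. Over a dg-ring this is a dg-category up to quasi-equivalence \cite{Hau}. It is \emph{nonpositive} if its hom-complexes lie in $\D(R)_{\leq0}$. \emph{Stable} (that is, pretriangulated) categories are taken idempotent complete, so stable $R$-linear categories are the modules over $\Perf(R)$. Deformations of a given object form a space ($\infty$-groupoid).

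We fix universes $\mathbb U\in\mathbb V$. Rings are $\mathbb U$-small and the categories to be deformed are $\mathbb V$-small. Modules and ind-objects over a category are formed in a universe for which it is small. The distinction matters only in \S\ref{ss:necessity} and \S\ref{ss:ind}.

\subsection{Structure of the paper}
Throughout, $\theta\colon R\to S$ is a morphism of rings such that $H^0(\theta)$ is surjective, and $\ii=\ker H^0(\theta)$. We call $\theta$ a \emph{thickening} if $\ii$ is nilpotent and $S$ is pseudo-coherent as an $R$-module.

After the preliminaries in \S\ref{s:prelim}, we treat the base morphism in \S\ref{s:inj}. For a category of derived injectives $\I$, let $\cat T(\I)$ be the associated category with t-structure.

\begin{introtheorem}[cf. Theorem \ref{thm:main}]\label{I1}
The following conditions are equivalent.
\begin{enumerate}
\item $\theta$ is a thickening.
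\item A nonpositive $R$-linear category $\I$ is a category of derived injectives if and only if $S\otimes_R\I$ is one, and in that case $\cat T(\I)_{(S)}\cong\cat T(S\otimes_R\I)$ by the canonical comparison.
\end{enumerate}
If they hold, then for every $S$-linear category of derived injectives $\J$, the space of nonpositive left deformations of $\J$ is equivalent to the space of left bounded, right complete derived deformations of $\cat T(\J)$.
\end{introtheorem}

The rings need not be coherent or bounded, and the kernel of $H^*(\theta)$ need not be nilpotent. The bounded equivalence of \cite{GLSV} also extends to all thickenings (Corollary \ref{cor:bounded}).

In \S\ref{s:right} we introduce a deformation problem which makes no reference to t-structures.

\begin{introdef}[cf. Definition \ref{def:right}]
Let $\cat B$ be a stable $S$-linear category with hom-complexes bounded below. A \emph{right deformation} of $\cat B$ is a stable $R$-linear category $\cat A$ with hom-complexes bounded below, together with a fully faithful $S$-linear functor $\cat B\to\cat A_{(S)}$ whose image generates $\cat A$.
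\end{introdef}

\begin{introtheorem}[cf. Theorem \ref{thm:tfree}]\label{I2}
Assume that $\ii$ is finitely generated and nilpotent, and that $\cat B$ has a bounded t-structure. Then the bounded derived deformations of $\cat B$ are exactly its right deformations. In particular, they do not depend on the t-structure.
\end{introtheorem}

One step in the proof pushes a bounded t-structure forward. We claim no novelty for that step: Haiden \cite[Lemma 4.6]{Ha} has a result of this kind, and related correspondences of t-structures and stability conditions along base change appear in \cite{Ka,BC}.

The next result, proved in \S\ref{s:HH}, shows that right deformations are controlled by Hochschild cohomology even when there is no t-structure.

\begin{introtheorem}[cf. Theorem \ref{thm:HH}, Corollary \ref{cor:fmp}, Theorem \ref{thm:criterion}]\label{I3}
Let $k$ be a field and let $\cat B$ be a stable $k$-linear category.
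\begin{enumerate}
\item If the hom-complexes of $\cat B$ are bounded below, then its right deformations over Artin $k$-algebras form the formal moduli problem attached to the $\mathbb E_2$-algebra $\HH(\cat B/k)$.
\item Let $\operatorname{char}k=0$ and let $\cat B$ be arbitrary. A class $\chi\in\HH^m(\cat B/k)$, $m\geq2$, comes from a fully faithful functor $\cat B\to\cat A_{(k)}$, with $\cat A$ linear over $k[\epsilon]/(\epsilon^2)$, $|\epsilon|=2-m$, if and only if all hom-complexes of $\cat B$ are $\chi$-complete.
\end{enumerate}
\end{introtheorem}

Part (1) applies to every proper category, and to $\Perf(B)$ for every dg-algebra $B$ whose cohomology is bounded below. Theorem \ref{thm:HH} is more general: it allows any regular noetherian ring in place of $k$, formal bases, and mixed characteristic. The comparison map is the one of Lurie \cite[\S5.3]{DAGX}. We invert it by a Koszul duality adjunction, as Iwanari \cite{Iw1} does for complete t-structures; see also Preygel \cite{Pr} for $R=k[[t]]$. The new point is that this adjunction can be tested on one hom-complex at a time.

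Finally, \cite[Theorem 3]{GLV2} says that a flat deformation of a Grothendieck category induces a derived deformation of $\D^+$. In \S\ref{s:unbounded} we disprove the unbounded analogue.

\begin{introtheorem}[cf. Theorem \ref{thm:counter}]\label{I4}
Over any field $k$ of characteristic zero, there is a Grothendieck category $\mathfrak B$ with a flat first order deformation $\mathfrak A$ such that $\D(\mathfrak A)$ is not a derived deformation of $\D(\mathfrak B)$. Moreover, no cocomplete derived deformation of $\D(\mathfrak B)$ has bounded part $\D^b(\mathfrak A)$.
\end{introtheorem}

\section{Preliminaries on change of rings and t-structures}\label{s:prelim}

\subsection{Thickenings}
An $R$-module $M$ is \emph{pseudo-coherent} (almost perfect in \cite[\S7.2.4]{HA}) if for every $n$ there is a morphism $P\to M$ with $P$ perfect and with cone in $\D(R)_{\leq-n}$. Such modules are closed under shifts, cones and tensor products, and their top cohomology is finitely presented.

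\begin{definition}
The morphism $\theta$ is a \emph{thickening} if $\ii$ is nilpotent and $S$ is a pseudo-coherent $R$-module. The ideal $\ii$ is then finitely generated.
\end{definition}

\begin{lemma}\label{lem:pc}
Let $\cat C\subseteq\D^-(R)$ contain $R$ and be closed under shifts and cones. If the top cohomology of every nonzero object of $\cat C$ is finitely generated over $H^0(R)$, then all objects of $\cat C$ are pseudo-coherent.
\end{lemma}
\begin{proof}
If $M\in\cat C$ lies in degrees $\leq n$, choose $R^r[-n]\to M$ surjective on $H^n$. The cone belongs to $\cat C$ and lies in degrees $\leq n-1$. After $j$ steps we have a morphism $M\to M_j$ with perfect fibre, where $M_j$ lies in degrees $\leq n-j$.
\end{proof}

We set
\[
E=S\otimes_RS,\qquad \Gamma=\RHom_E(S,-).
\]

\begin{lemma}\label{lem:Gamma}
\begin{enumerate}
\item If $H\in\D(E)_{\geq n}$, then $\Gamma H$ lies in degrees $\geq n$ and $\Gamma H\to H$ is bijective on $H^n$. Hence a nonzero $H\in\D^+(E)$ has the same lowest cohomology as $\Gamma H$, and $\Gamma$ is conservative on $\D^+(E)$.
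\item If $S$ is pseudo-coherent over $R$, then $\Gamma$ commutes with filtered colimits in $\D(E)_{\geq n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $H^0(\theta)$ is surjective, $H^0(E)=H^0(S)$. So $H^n(\Gamma H)=\Hom_{H^0(E)}(H^0S,H^nH)=H^nH$, and the lower cohomology vanishes. For (2), apply Lemma \ref{lem:pc} to the $E$-modules which are pseudo-coherent over $R$. It shows that $S$ is pseudo-coherent over $E$. On $\D(E)_{\geq n}$, each functor $H^i\Gamma$ is therefore computed by a perfect approximation of $S$.
\end{proof}

\subsection{Coextension of scalars}
Let $\cat A$ be a stable $R$-linear category. Its coextension $\cat A_{(S)}=\Fun_R(\Perf(S),\cat A)$ is the category of those $S$-modules in $\Ind(\cat A)$ whose underlying object is in $\cat A$. We write $\iota\colon\cat A_{(S)}\to\cat A$ for the forgetful functor. For $Y,Y'\in\cat A_{(S)}$, the complex $\cat A(\iota Y,\iota Y')$ is an $E$-module and
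\begin{equation}\label{eq:hom}
\cat A_{(S)}(Y,Y')\cong\Gamma\cat A(\iota Y,\iota Y').
\end{equation}
Coextension commutes with taking opposites. These facts hold for any morphism of rings.

A t-structure on $\cat A$ induces one on $\cat A_{(S)}$, whose aisles are the preimages of the aisles of $\cat A$. Its heart is the full subcategory of objects of $\cat A^\heartsuit$ killed by $\ii$; see \cite[Theorem 1 and \S4.4]{GLV2}. Following \cite{GLV2}, a \emph{derived deformation} of a stable $S$-linear category $\cat B$ with a t-structure is a stable $R$-linear category $\cat A$ with a t-structure and a t-exact $S$-linear equivalence $\cat B\cong\cat A_{(S)}$.

\subsection{t-structures and derived injectives}\label{ss:t}
A full subcategory of an abelian category is \emph{wide} if it is closed under kernels, cokernels and extensions. It is then closed under retracts.

A \emph{$t^+$-category} is a stable category $\cat A$ with a t-structure which is left bounded, $\cat A=\bigcup_n\cat A_{\geq n}$, and right complete, $\cat A\cong\varprojlim_n\cat A_{\leq n}$.

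If $\cat A$ has a bounded t-structure, then $\Ind(\cat A)$ has a right complete t-structure, compatible with filtered colimits. Its aisles are $\Ind(\cat A_{\leq0})$ and $\Ind(\cat A_{\geq0})$, and its heart $\Ind(\cat A^\heartsuit)$ contains $\cat A^\heartsuit$ as a wide subcategory \cite[Proposition 2.13]{AGH}. Let $\cat A^+\subseteq\Ind(\cat A)$ consist of the left bounded objects with all cohomologies in $\cat A^\heartsuit$. This is a $t^+$-category with bounded part $\cat A$. By right completeness, every $t^+$-category $\cat A$ is equivalent to $(\cat A^b)^+$. Both constructions commute with coextension.

We write $\Def^b_\theta$ for the space of derived deformations with bounded t-structure, and $\Def^+_\theta$ for the space of those which are $t^+$-categories. For a $t^+$-category $\cat B$ we obtain
\begin{equation}\label{eq:plusb}
\Def^+_\theta(\cat B)\cong\Def^b_\theta(\cat B^b).
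\end{equation}

Let $\cat A$ be a $t^+$-category. An object $X\in\cat A_{\geq0}$ is \emph{derived injective} if $\cat A(Y,X)$ lies in degrees $\leq0$ for all $Y\in\cat A_{\geq0}$. It suffices to test this on $Y\in\cat A^\heartsuit$. Indeed, $\cat A(Y,X)=\varprojlim\cat A(\tau_{\leq n}Y,X)$, and the $n$-th fibre of this tower is $\cat A(H^nY,X)[n]$. If $X$ is derived injective, the truncation triangles give
\begin{equation}\label{eq:inj}
H^{-n}\cat A(Y,X)\cong\Hom(H^nY,H^0X)\qquad(Y\in\cat A),
\end{equation}
and $H^0X$ is injective. We say that $\cat A$ has \emph{enough derived injectives} if every object of $\cat A^\heartsuit$ embeds in such an $H^0X$.

A module over an ordinary linear category is \emph{coherent} if it is finitely generated and its finitely generated submodules are finitely presented. Coherent modules always form a wide subcategory.

\begin{definition}
A \emph{category of derived injectives} is a nonpositive category $\I$ such that $H^0(\I)$ is additive and Karoubian and all left $H^0(\I)$-modules $H^n\I(X,-)$ are coherent. We let $\cat T(\I)$ be the opposite of the full subcategory of $\D(\I^\op)$ formed by the bounded above left $\I$-modules with coherent cohomology.
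\end{definition}

This restates the definition of \cite[\S5.3.2]{GLV2}, where $\cat T(\I)$ is written $\operatorname{hfp}(\D^-_{\mathrm{dg}}(\I^\op))^\op$. The next lemma is a version of the reconstruction theorem of \cite{GLV1}. We include a proof because our base ring is arbitrary.

\begin{lemma}\label{lem:recon}
The constructions $\cat T$ and $\DGInj$ are inverse equivalences between the space of $R$-linear categories of derived injectives and the space of $R$-linear $t^+$-categories with enough derived injectives.
\end{lemma}
\begin{proof}
Let $\I$ be a category of derived injectives. Since $\D(\I^\op)$ is left complete, $\cat T(\I)$ is a $t^+$-category. The representable modules are derived injective, and there are enough of them. By \eqref{eq:inj}, every derived injective is a retract of a representable module, hence representable. So $\I\cong\DGInj(\cat T(\I))$.

Conversely, let $\cat A$ have enough derived injectives and put $\I=\DGInj(\cat A)$. By \eqref{eq:inj} and idempotent completeness, $\I$ is nonpositive and $H^0(\I)$ is the category of injectives of $\cat A^\heartsuit$. An abelian category with enough injectives is anti-equivalent, through the exact functor $Y\mapsto\Hom(Y,-)$, to the category of finitely presented left modules over its injectives (cf. \cite[Proposition 6.25]{LV1}). So these modules are coherent, and $\I$ is a category of derived injectives. Moreover $h\colon Y\mapsto\cat A(Y,-)$ is a t-exact functor $\cat A\to\cat T(\I)$ which is an equivalence on hearts.

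Fix $Y\in\cat A_{\leq c}$, and let $C(Y')$ be the cone of $\cat A(Y,Y')\to\cat T(\I)(hY,hY')$. The exact functor $C$ vanishes on $\I$ by the Yoneda lemma, and it sends $\cat A_{\geq n}$ to degrees $\geq n-c-1$. Given $Y'\in\cat A_{\geq n}$, choose $Y'\to X[-n]$ with $X\in\I$, injective on $H^n$. Its fibre $Y''$ lies in $\cat A_{\geq n+1}$, and $C(Y'')\cong C(Y')$. Repeating this shows that $C(Y')=0$. Thus $h$ is an equivalence on bounded parts, and so it is an equivalence.
\end{proof}

\section{Deformations of derived injectives}\label{s:inj}

\subsection{Statement of the main result}
For a nonpositive $S$-linear category $\J$, let $\Def^\ell_\theta(\J)$ be the space of nonpositive $R$-linear categories $\I$ with an equivalence $S\otimes_R\I\cong\J$.

\begin{theorem}\label{thm:main}
If $\theta$ is a thickening, the following statements hold.
\begin{itemize}
\item[(a)] A nonpositive $R$-linear category $\I$ is a category of derived injectives if and only if $S\otimes_R\I$ is one.
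\item[(b)] In that case, the canonical equivalence $\D(\I^\op)_{(S)}\cong\D((S\otimes_R\I)^\op)$ restricts to a t-exact equivalence $\cat T(\I)_{(S)}\cong\cat T(S\otimes_R\I)$.
\item[(c)] An $R$-linear $t^+$-category $\cat A$ has enough derived injectives if and only if $\cat A_{(S)}$ has.
\item[(d)] For every $S$-linear category of derived injectives $\J$, the construction $\cat T$ gives an equivalence $\Def^\ell_\theta(\J)\cong\Def^+_\theta(\cat T(\J))$.
\end{itemize}
Conversely, if \textup{(a)} and \textup{(b)} hold, then $\theta$ is a thickening.
\end{theorem}

\begin{remark}
The morphisms allowed in \cite{GLV2,GLSV} are thickenings. Indeed, there $R$ is homotopically coherent and each $H^i(S)$ is finitely presented over $H^0(R)$, so $S$ is pseudo-coherent by \cite[Proposition 7.2.4.17]{HA}. Also, a power of the strict kernel is acyclic, so the whole kernel of $H^*(\theta)$ is nilpotent. For these morphisms a left deformation of $\J$ is automatically nonpositive \cite[\S5.3]{GLV2}. Hence Theorem \ref{thm:main} contains \cite[Theorem 4]{GLV2}.

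New cases include $S[\epsilon]/(\epsilon^2)\to S$ for non-coherent $S$, and $R\to H^0(R)$ for any homotopically coherent $R$, such as $k[x]\to k$ with $|x|=-2$. In the last case nonpositivity of $\I$ has to be required, because $k\otimes_{k[x]}k[x^{\pm1}]=0$.
\end{remark}

\subsection{A Nakayama lemma}
The following lemma replaces the reduction to square zero extensions in \cite{GLV2}. It is a truncated form of the descendability argument of \cite[\S3]{Ma}.

\begin{lemma}\label{lem:nak}
Let $\theta$ be a thickening. Let $\cat D$ be a stable category with a t-structure, and let $\cat W\subseteq\cat D^\heartsuit$ be wide. Let $F\colon\D(R)\to\cat D$ be an exact functor with $F(\D(R)_{\leq0})\subseteq\cat D_{\leq0}$. Then $F(R)$ has all its cohomology in $\cat W$ if and only if $F(S)$ has.
\end{lemma}
\begin{proof}
Call $M$ \emph{good} if $F(M)$ has all its cohomology in $\cat W$. Good modules form a thick subcategory. Moreover $H^iF(M)\cong H^iF(\tau_{\geq i}M)$. Using perfect approximations, we see that $N\otimes_RM$ is good whenever $N\in\D(R)_{\leq0}$ is good and $M$ is pseudo-coherent. In particular, if $R$ is good, so is $S$.

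Assume now that $S$ is good. Let $K$ be the fibre of $\theta$, and let $C_n$ be the cone of $K^{\otimes n}\to R$. This cone is an iterated extension of the modules $S\otimes K^{\otimes j}$ with $j<n$. So it is good.

Say that $M$ has \emph{exponent} $n$ if $K^{\otimes n}\otimes M\to M$ is null. An $S$-module $M$ has exponent $1$, because $M\to S\otimes M$ is split injective. If $M'\to M\to M''$ is a triangle whose ends have exponents $a$ and $b$, then $M$ has exponent $a+b$. Indeed, $K^{\otimes b}\otimes M\to M$ lifts to $M'$, and the restriction of this lift to $K^{\otimes(a+b)}\otimes M$ factors through $K^{\otimes a}\otimes M'\to M'$.

Fix $i$. Since $\ii$ is nilpotent, $\tau_{\geq i}R$ is a finite extension of shifted $H^0(S)$-modules, so it has some exponent $n$. Therefore $K^{\otimes n}\to R\to\tau_{\geq i}R$ is null, and $R\to\tau_{\geq i}R$ factors through $C_n$. It follows that $H^iF(R)$ is a retract of $H^iF(C_n)\in\cat W$.
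\end{proof}

\subsection{The proof of Theorem \ref{thm:main}: sufficiency}
Let $\theta$ be a thickening. We first lift derived injectives.

\begin{lemma}\label{lem:lift}
Let $\cat A$ be an $R$-linear $t^+$-category, and let $J\in\cat A_{(S)}$ be derived injective. Then there is a derived injective $X\in\cat A$ with $\RHom_R(S,X)\cong J$.
\end{lemma}
\begin{proof}
Put $\cat B=\cat A_{(S)}$, and view $\cat A$ inside $\cat C=\Ind(\cat A^b)$. The functor $\iota\colon\cat C_{(S)}\to\cat C$ has the left t-exact right adjoint $\iota^!=\RHom_R(S,-)$. For $X\in\cat C_{\geq n}$, the object $H^n(\iota^!X)$ is the part of $H^nX$ killed by $\ii$. Approximating $S$ by perfect $R$-modules shows that $\iota^!(\cat A)\subseteq\cat B$, and that $\iota^!$ commutes with filtered colimits in $\cat C_{\geq0}$.

We construct a sequence $\iota J=X_0\to X_1\to\cdots$ in $\cat A_{\geq0}$ such that the adjoint morphisms $\alpha_n\colon J\to\iota^!X_n$ are isomorphisms on $H^0$. This holds for $n=0$. Suppose that $X_n$ is given. By \eqref{eq:inj}, $\alpha_n$ has a retraction, so $\iota^!X_n=J\oplus N_n$ with $N_n\in\cat B_{\geq1}$. Let $X_{n+1}\in\cat A_{\geq0}$ be the cone of the adjoint morphism $\iota N_n\to X_n$. We get a triangle
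\[
\iota^!\iota N_n\to\iota^!X_n\to\iota^!X_{n+1},
\]
whose first term lies in $\cat B_{\geq1}$. The split inclusion of $N_n$ factors as $N_n\to\iota^!\iota N_n\to\iota^!X_n$, and the first arrow here is an isomorphism on $H^1$. So the second arrow is injective on $H^1$. Hence $\iota^!X_n\to\iota^!X_{n+1}$ is an isomorphism on $H^0$, as required.

The same factorization shows that $N_n\to\iota^!X_{n+1}$ is zero. So the transition morphisms between the cones of the $\alpha_n$ vanish. Thus $X=\varinjlim X_n\in\cat C_{\geq0}$ satisfies $\iota^!X\cong J$.

Apply Lemma \ref{lem:nak} to $F=\RHom_R(-,X)$, with values in $\cat C^\op$, and to $\cat W=(\cat A^\heartsuit)^\op$. It gives $X\in\cat A$. For $Y\in\cat B^\heartsuit$, the complex $\cat A(\iota Y,X)\cong\cat B(Y,J)$ lies in degrees $\leq0$. The $\ii$-adic filtration exhibits every object of $\cat A^\heartsuit$ as a finite extension of such objects $\iota Y$. So $X$ is derived injective.
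\end{proof}

\begin{proof}[Proof of \textup{(a)--(d)}]
(a) Put $\J=S\otimes_R\I$, so that $H^0(\J)=H^0(\I)/\ii H^0(\I)$. A linear category is additive and Karoubian if and only if all its finitely generated projective modules are representable. Reduction modulo a nilpotent ideal is bijective on isomorphism classes of such modules. So this property holds for $H^0(\I)$ if and only if it holds for $H^0(\J)$.

Since $\ii$ is finitely generated, the representable $H^0(\J)$-modules are finitely presented over $H^0(\I)$. Hence an $H^0(\J)$-module is finitely generated, finitely presented or coherent if and only if it is so over $H^0(\I)$. Now apply Lemma \ref{lem:nak} to $F(M)=M\otimes_R\I(X,-)\in\D(\I^\op)$, with $\cat W$ the coherent modules.

(b) The left $\J$-modules are the $S$-modules in $\D(\I^\op)$. We have just seen that coherence of their cohomology can be tested on the underlying $\I$-module. The same is true of the aisles and of boundedness above. It remains to take opposites.

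(c) If $\cat A$ has enough derived injectives, so has $\cat A_{(S)}$, by (b) and Lemma \ref{lem:recon}. Conversely, let $Y\in\cat A^\heartsuit$, and let $Y'\subseteq Y$ be the part killed by $\ii$. Embed $Y'$ in $H^0J$ for a derived injective $J\in\cat A_{(S)}$, and lift $J$ to $X$ by Lemma \ref{lem:lift}. The embedding $Y'\subseteq H^0J\subseteq H^0X$ extends to a morphism $Y\to H^0X$. Its kernel has no nonzero subobject killed by $\ii$, so it is zero.

(d) By Lemma \ref{lem:recon}, over $R$ and over $S$, the construction $\cat T$ identifies the space of categories of derived injectives with a union of components of the space of $t^+$-categories. By (a) and (b), it carries $S\otimes_R-$ to $(-)_{(S)}$. By (c), the resulting square of spaces is cartesian. Its fibres over $\J$ and $\cat T(\J)$ are $\Def^\ell_\theta(\J)$, by (a), and $\Def^+_\theta(\cat T(\J))$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}: necessity}\label{ss:necessity}
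Assume (a) and (b).

Suppose that some element of $\ii$ is not nilpotent. Then $H^0(R)$ has a residue field $\kappa$ with $S\otimes_R\kappa=0$. Let $\I$ be the category of finitely generated projective modules over a non-coherent commutative $\kappa$-algebra. Then $S\otimes_R\I=0$ is a category of derived injectives and $\I$ is not, which contradicts (a). So $\ii$ is a nil ideal. It remains to show that $S$ is pseudo-coherent, since $\ii$ is then finitely generated and hence nilpotent.

Write $R_0=H^0(R)$ and $(-)^\vee=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. The $t^+$-category $\D^+(R)$ of $\mathbb U$-small modules has enough derived injectives, by Brown representability. Their category $\I$ is closed under $\mathbb U$-small products. Choose $X\in\I$ with $H^0X=R_0^\vee$ and put $F=\I(X,X)$. Then $H^0F=R_0^{\vee\vee}$.

By (b), the $\I$-module $S\otimes_R\I(X,-)$ belongs to $\cat T(\I)$. By Lemma \ref{lem:recon} it has the form $\RHom_R(Y,-)$, so it preserves products. Hence $S$ belongs to the class $\cat C$ of all $M\in\D^-(R)$ for which
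\[
M\otimes_RF^T\to(M\otimes_RF)^T
\]
is an isomorphism for every $\mathbb U$-small set $T$. This class contains $R$ and is closed under shifts and cones.

Let $N$ be the top cohomology of some $M\in\cat C$. Then $N\otimes_{R_0}(H^0F)^T\to(N\otimes_{R_0}H^0F)^T$ is bijective; in this paragraph tensor products are underived. Take $T=N$. The family $(x\otimes1)_{x\in N}$ comes from $N'\otimes(H^0F)^T$ for a finitely generated submodule $N'\subseteq N$. So for $Q=N/N'$ the map $Q\to Q\otimes R_0^{\vee\vee}$ is zero. But the injection $Q\to Q^{\vee\vee}$ factors through this map. Hence $N=N'$, and Lemma \ref{lem:pc} shows that $S$ is pseudo-coherent. \qed

\section{Right deformations}\label{s:right}

\subsection{Definition and rigidity}
We say that a category is \emph{hom-bounded below} if each of its hom-complexes has cohomology bounded below. No uniform bound is required. A category with a bounded t-structure has this property.

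\begin{definition}\label{def:right}
Let $\cat B$ be a stable $S$-linear category which is hom-bounded below. A \emph{right deformation} of $\cat B$ along $\theta$ is a stable $R$-linear category $\cat A$ with an $S$-linear functor $\varphi\colon\cat B\to\cat A_{(S)}$ such that:
\begin{enumerate}
\item $\cat A$ is hom-bounded below;
\item $\varphi$ is fully faithful;
\item the objects $\iota\varphi(Y)$, $Y\in\cat B$, generate $\cat A$ as a thick subcategory.
\end{enumerate}
We denote their space by $\Def^r_\theta(\cat B)$, and we shorten $\iota\varphi(Y)$ to $\iota Y$.
\end{definition}

\begin{lemma}\label{lem:rigid}
Let $(\cat A,\varphi)$ and $(\cat A',\varphi')$ be right deformations of $\cat B$. Any $R$-linear exact functor $f\colon\cat A\to\cat A'$ with $f_{(S)}\varphi\cong\varphi'$ is an equivalence.
\end{lemma}
\begin{proof}
The morphism $\cat A(\iota Y,\iota Y')\to\cat A'(\iota Y,\iota Y')$ lies in $\D^+(E)$. By \eqref{eq:hom}, $\Gamma$ sends it to an isomorphism. So it is an isomorphism by Lemma \ref{lem:Gamma}. Since the objects $\iota Y$ generate both categories, $f$ is an equivalence.
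\end{proof}

\subsection{Lifting bounded t-structures}

\begin{theorem}\label{thm:tfree}
Assume that $\ii$ is finitely generated and nilpotent. Let $\cat B$ be a stable $S$-linear category with a bounded t-structure. For every right deformation $(\cat A,\varphi)$ of $\cat B$, the functor $\varphi$ is an equivalence, and $\cat A$ has a unique bounded t-structure making it t-exact. Forgetting the t-structure is an equivalence
\[
\Def^b_\theta(\cat B)\xrightarrow{\sim}\Def^r_\theta(\cat B).
\]
\end{theorem}

We need an elementary fact.

\begin{lemma}\label{lem:wide}
Let $\cat W_1$ be a full additive subcategory of an abelian category, closed under kernels and cokernels. Then the objects having a finite filtration with quotients in $\cat W_1$ form a wide subcategory $\cat W$.
\end{lemma}
\begin{proof}
Let $f\colon X\to X'$ be a morphism in $\cat W$. Suppose first that $X\in\cat W_1$. We use induction on the length of a filtration of $X'$. Write $0\to X''\to X'\to Q\to0$, with $Q\in\cat W_1$ and $X''$ shorter. Let $g\colon X\to Q$ and $f'\colon\ker g\to X''$ be induced by $f$. Then $\ker f=\ker f'$, and $\operatorname{coker}f$ is an extension of $\operatorname{coker}g$ by $\operatorname{coker}f'$. So both are in $\cat W$.

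In general, use induction on the length of a filtration of $X$. Let $f_1$ be the restriction of $f$ to the first step $X_1$, and let $\bar f\colon X/X_1\to\operatorname{coker}f_1$ be the induced morphism. Then $\operatorname{coker}f=\operatorname{coker}\bar f$, and $\ker f$ is an extension of $\ker\bar f$ by $\ker f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tfree}]
A bounded derived deformation is a right deformation: generation follows from the $\ii$-adic filtration on objects of the heart. So the last assertion follows from the others.

Let $(\cat A,\varphi)$ be a right deformation and let $Y,Y'\in\cat B^\heartsuit$. By \eqref{eq:hom} and Lemma \ref{lem:Gamma}, the complex $\cat A(\iota Y,\iota Y')$ lies in degrees $\geq0$, and its $H^0$ is $\Hom(Y,Y')$. Give $\Ind(\cat A)$ the t-structure whose left aisle is generated by $\iota(\cat B^\heartsuit)$ under colimits and extensions \cite[Proposition 1.4.4.11]{HA}. Then $\iota$ is an exact and fully faithful functor from $\cat B^\heartsuit$ to the heart of this t-structure. By Lemma \ref{lem:wide}, the extension closure $\cat W$ of its image is wide.

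The bounded objects with cohomology in $\cat W$ form a thick subcategory of $\Ind(\cat A)$. It contains $\iota(\cat B)$ and is contained in $\cat A$, so it equals $\cat A$. Thus $\cat A$ has a bounded t-structure with heart $\cat W$, and $\varphi$ is t-exact. Its aisles are generated under extensions by the images of the aisles of $\cat B$. They are therefore contained in the aisles of any t-structure making $\varphi$ t-exact, which proves uniqueness.

An object of $(\cat A_{(S)})^\heartsuit$ is an object of $\cat W$ killed by $\ii$. It has a finite filtration with quotients in $\iota(\cat B^\heartsuit)$, and all steps of this filtration are killed by $\ii$. So it is an iterated extension in $\cat A_{(S)}$ of objects of $\varphi(\cat B^\heartsuit)$. Since $\varphi$ is fully faithful and exact, its essential image contains the heart of $\cat A_{(S)}$. By boundedness, $\varphi$ is an equivalence.
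\end{proof}

\subsection{From bounded t-structures to derived injectives}\label{ss:ind}
We can now extend the main equivalence of \cite{GLSV} to arbitrary thickenings.

\begin{corollary}\label{cor:bounded}
Let $\theta$ be a thickening, and let $\cat B$ be a $\mathbb U$-small stable $S$-linear category with a bounded t-structure. Then
\[
\Def^r_\theta(\cat B)\cong\Def^b_\theta(\cat B)\cong\Def^\ell_\theta\bigl(\DGInj(\Ind\cat B)\bigr).
\]
\end{corollary}
\begin{proof}
Put $\cat B'=\Ind(\cat B)^b$. The left bounded part of $\Ind(\cat B)$ is a $t^+$-category. It has enough derived injectives, because $\Hom(H^0(-),Q)$ is representable for every injective $Q$ of the Grothendieck category $\Ind(\cat B^\heartsuit)$. By Theorem \ref{thm:main}, \eqref{eq:plusb} and Theorem \ref{thm:tfree}, the third space is $\Def^r_\theta(\cat B')$. So it suffices to show that
\[
\rho\colon\Def^r_\theta(\cat B')\to\Def^r_\theta(\cat B)
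\]
is an equivalence, where $\rho(\cat A')$ is the thick subcategory generated by $\iota(\cat B)$. There is no problem of size. If $H\in\D^+(E)$ and $\Gamma H$ has $\mathbb U$-small cohomology, then so has $H$, by Lemma \ref{lem:Gamma} and induction on the degree. Hence all these right deformations are locally $\mathbb U$-small.

Let $(\cat A,\varphi)$ be a right deformation of $\cat B$, with its t-structure. Extend $\varphi$ to a t-exact, colimit preserving functor $\Phi\colon\Ind(\cat B)\to\Ind(\cat A)_{(S)}$. We claim that $(\Ind(\cat A)^b,\Phi)$ is a right deformation of $\cat B'$. For $Y\in\cat B$, the complex
\[
\Ind(\cat A)_{(S)}(\Phi Y,\Phi Y')\cong\Gamma\bigl(\Ind(\cat A)(\iota Y,\iota\Phi Y')\bigr)
\]
commutes with filtered colimits in $Y'\in\Ind(\cat B)_{\geq n}$, by Lemma \ref{lem:Gamma}. So $\Phi$ is an isomorphism on hom-complexes from $Y\in\cat B$ to $Y'\in\cat B'$. Taking colimits in $Y$, we see that it is fully faithful on $\cat B'$. An object $\varinjlim X_\alpha$ of $\Ind(\cat A^\heartsuit)$ killed by $\ii$ equals $\varinjlim X_\alpha/\ii X_\alpha$, so it comes from $\cat B'$. Generation now follows from the $\ii$-adic filtration. This proves the claim and defines a section of $\rho$.

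Conversely, let $(\cat A',\varphi')$ be a right deformation of $\cat B'$, and let $\cat A=\rho(\cat A')$. Let $h\colon\cat A'\to\Ind(\cat A)$ be the restricted Yoneda functor, and put $\Psi=h_{(S)}\varphi'$. On $\cat B'$, the functor $\Phi$ is the $S$-linear left Kan extension of $\varphi=\Psi|_{\cat B}$. So there is a canonical morphism $\Phi\to\Psi$. For $Y\in\cat B$ and $Y'\in\cat B'$ it induces a morphism
\[
\Ind(\cat A)(\iota Y,\iota\Phi Y')\to\Ind(\cat A)(\iota Y,\iota\Psi Y')=\cat A'(\iota Y,\iota Y')
\]
in $\D^+(E)$. Under $\Gamma$ it becomes the identity of $\cat B'(Y,Y')$, so it is an isomorphism. The objects $\iota Y$ generate $\Ind(\cat A)$, and therefore $\Phi\cong\Psi$. In particular $h$ takes values in $\Ind(\cat A)^b$. By Lemma \ref{lem:rigid} it is an equivalence of right deformations $\cat A'\cong\Ind(\cat A)^b$, natural in $\cat A'$.
\end{proof}

\section{Right deformations and Hochschild cohomology}\label{s:HH}

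\subsection{Setup and statement of the main result}
In this section $S$ is an ordinary regular noetherian ring, pseudo-coherent as an $R$-module. The ideal $\ii$ need not be nilpotent. Examples are $R\to k$ for an Artin dg-algebra $R$, as well as $k[[t]]\to k$ and $\mathbb Z/p^n\to\mathbb F_p$. We also fix a morphism of rings $\Lambda\to R$. For a stable $\Lambda$-linear category $\cat B$, we write $\HH(\cat B/\Lambda)$ for the $\mathbb E_2$-algebra of endomorphisms of the identity in $\Fun_\Lambda(\cat B,\cat B)$.

View $\cat V=\D(E)$ as the monoidal category of $S$-bimodules in $\D(R)$, with product $\otimes_S$ and unit $S$. Let $\cat Z\subseteq\cat V$ be the thick subcategory generated by the unit. Then $\cat Z\cong\Perf(Z)$ as monoidal categories, where $Z$ is the $\mathbb E_2$-algebra
\[
Z=\RHom_E(S,S)=\HH(S/R).
\]
A \emph{$Z$-linear category} is a stable category with a left action of $\cat Z$. It is $S$-linear through the monoidal functor $\Perf(S)\to\cat Z$. For a stable $S$-linear category $\cat B$, let $\Lin_Z(\cat B)$ be the space of extensions of its $S$-linear structure to a $Z$-linear one.

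The category $\cat Z$ acts $R$-linearly on $\Perf(S)$ from the right. Hence $\cat A_{(S)}$ is $Z$-linear for every stable $R$-linear $\cat A$. As a functor to $Z$-linear categories, coextension has the left adjoint
\[
F(\cat B)=\Perf(S)\otimes_{\cat Z}\cat B.
\]

Let $\varphi\colon\cat B\to\cat A_{(S)}$ be fully faithful and $S$-linear. Its essential image is thick, so it is stable under $\cat Z$. Thus $\cat B$ has an essentially unique $Z$-linear structure making $\varphi$ a $Z$-linear functor. We denote it by $c(\cat A,\varphi)\in\Lin_Z(\cat B)$.

\begin{theorem}\label{thm:HH}
Let $\cat B$ be a stable $S$-linear category which is hom-bounded below. Then $c$ is an equivalence, and
\[
\Def^r_\theta(\cat B)\cong\Lin_Z(\cat B)\cong\Map_{S/}\bigl(\HH(S/R),\HH(\cat B/\Lambda)\bigr),
\]
where the last term is the space of morphisms of $\mathbb E_2$-$\Lambda$-algebras under $S$.
\end{theorem}

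\subsection{The proof of Theorem \ref{thm:HH}}
The inclusion of $\cat Z$ extends to a colimit preserving monoidal functor
\[
L\colon\D(Z)=\Ind(\cat Z)\to\cat V,
\]
whose right adjoint is $\Gamma$. The first lemma is an instance of the familiar agreement of ind-coherent and quasi-coherent complexes in the left bounded range (cf. \cite{Kr}).

\begin{lemma}\label{lem:koszul}
If $M\in\D(Z)$ has cohomology in degrees $\geq n$, then so has $LM$, and the unit $M\to\Gamma LM$ is an isomorphism.
\end{lemma}
\begin{proof}
We have $H^0(E)=S$, and every finitely generated $S$-module has a finite resolution by finitely generated projectives. So $\cat Z$ consists of the bounded $E$-modules with finitely generated cohomology, and it inherits a bounded t-structure. Moreover, $\cat Z_{\leq n-1}$ is generated under extensions and retracts by the objects $S[j]$ with $j>-n$.

The hypothesis therefore says that $M$ is right orthogonal to $\cat Z_{\leq n-1}$. So $M$ lies in $\Ind(\cat Z)_{\geq n}=\Ind(\cat Z_{\geq n})$, and we can write $M=\varinjlim M_\alpha$ with $M_\alpha\in\cat Z_{\geq n}$. Then $LM$ is the same filtered colimit formed in $\cat V$, so it lies in degrees $\geq n$. The unit is an isomorphism on each $M_\alpha$, and $\Gamma$ commutes with this colimit by Lemma \ref{lem:Gamma}.
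\end{proof}

Let $\cat B$ be any $Z$-linear category, and let $\eta\colon\cat B\to F(\cat B)_{(S)}$ be the unit. For $Y,Y'\in\cat B$, the functor $P\mapsto\cat B(P\otimes Y,Y')$ on $\cat Z$ defines an object $M\in\D(Z)$ with underlying complex $\cat B(Y,Y')$.

\begin{lemma}\label{lem:unit}
There is an isomorphism of complexes $F(\cat B)(\iota\eta Y,\iota\eta Y')\cong LM$. The morphism $\cat B(Y,Y')\to F(\cat B)_{(S)}(\eta Y,\eta Y')$ is identified with the unit $M\to\Gamma LM$.
\end{lemma}
\begin{proof}
Put $\cat C=\Ind(\cat B)$, so that $\Ind(F\cat B)=\D(S)\otimes_{\D(Z)}\cat C$. By \cite[Theorem 4.8.4.6]{HA}, the category of $S$-modules in it is $\cat V\otimes_{\D(Z)}\cat C$. Under this identification $\eta$ is the restriction of $L\otimes1$.

The $\D(Z)$-linear functor $y\colon\D(Z)\to\cat C$, $P\mapsto P\otimes Y$, preserves compact objects. So its right adjoint $y^R$ preserves colimits. The natural morphism $P\otimes y^R(C)\to y^R(P\otimes C)$ is an isomorphism when $P$ is the unit, and hence for all $P$. Thus the adjunction is $\D(Z)$-linear. Tensoring with $\cat V$ gives an adjunction
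\[
1\otimes y\colon\cat V\rightleftarrows\cat V\otimes_{\D(Z)}\cat C:1\otimes y^R,
\]
and the functors $L$ and $L\otimes1$ form a morphism from the first adjunction to the second.

We have $M=y^R(Y')$, $\eta Y=(1\otimes y)(S)$ and $(1\otimes y^R)(\eta Y')=LM$. So the morphism induced by $\eta$ on hom-complexes is the morphism $\RHom_Z(Z,M)\to\RHom_E(S,LM)$ induced by $L$. This is the unit. Finally, the free $S$-module on $\iota\eta Y$ is $(1\otimes y)(E)$. Hence $F(\cat B)(\iota\eta Y,\iota\eta Y')\cong\RHom_E(E,LM)=LM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HH}]
Fix a point of $\Lin_Z(\cat B)$, and regard $\cat B$ as $Z$-linear. The objects $\iota\eta Y=S\otimes Y$ generate $F(\cat B)$ as a thick subcategory. By Lemmas \ref{lem:koszul} and \ref{lem:unit}, the hom-complexes between them are bounded below and $\eta$ is fully faithful. So $(F(\cat B),\eta)$ is a right deformation.

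The fibre of $c$ over the chosen point is the space of pairs $(\cat A,\varphi)$, where $\varphi\colon\cat B\to\cat A_{(S)}$ is a $Z$-linear functor which is a right deformation. By adjunction, $\varphi$ corresponds to an $R$-linear functor $f\colon F(\cat B)\to\cat A$. By Lemma \ref{lem:rigid}, $\varphi$ is a right deformation if and only if $f$ is an equivalence. So the fibre is contractible, and $c$ is an equivalence.

An action of $\Perf(Z)$ on the $\Lambda$-linear category $\cat B$ is a $\Lambda$-linear monoidal functor $\Perf(Z)\to\Fun_\Lambda(\cat B,\cat B)$. This is the same as a morphism of $\mathbb E_2$-$\Lambda$-algebras $Z\to\HH(\cat B/\Lambda)$ \cite[\S4.7.1, \S4.8.5]{HA}. The same holds with $S$ in place of $Z$. Taking the fibre over the given action of $\Perf(S)$ yields the second equivalence.
\end{proof}

Now let $\Lambda=S=k$ be a field, and let $R$ be an \emph{Artin} $k$-algebra. This means that $H^*(R)$ is finite dimensional and $H^0(R)$ is local with residue field $k$. We use the following results from \cite[\S4]{DAGX}. The $\mathbb E_2$-Koszul dual $\mathfrak D_2(R)$ is universal among $\mathbb E_2$-algebras $Z'$ with a morphism $R\otimes_kZ'\to k$ extending $\theta$. For every $\mathbb E_2$-algebra $H$, the functor $R\mapsto\Map(\mathfrak D_2(R),H)$ is a formal moduli problem. For $m\geq2$, put
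\[
R_m=k[\epsilon]/(\epsilon^2),\qquad|\epsilon|=2-m.
\]
Then $\mathfrak D_2(R_m)$ is the free $\mathbb E_2$-algebra on one generator $u$ of degree $m$.

\begin{corollary}\label{cor:fmp}
Let $\cat B$ be a stable $k$-linear category which is hom-bounded below. For Artin $k$-algebras $R$ there are equivalences
\[
\Def^r_{R\to k}(\cat B)\cong\Map_{\mathbb E_2}\bigl(\mathfrak D_2(R),\HH(\cat B/k)\bigr),
\]
compatible with change of $R$. Thus these spaces form the formal moduli problem attached to $\HH(\cat B/k)$. In particular, right deformations over $R_m$ are classified by $\HH^m(\cat B/k)$.
\end{corollary}
\begin{proof}
Since $R$ is noetherian, $k$ is pseudo-coherent over $R$. A morphism of $\mathbb E_2$-algebras $Z'\to\HH(k/R)$ is an action of $\Perf(Z')$ on $\Perf(k)$ commuting with that of $\Perf(R)$. This is a morphism $R\otimes_kZ'\to\HH(k/k)=k$ extending $\theta$. Hence $\HH(k/R)\cong\mathfrak D_2(R)$, and Theorem \ref{thm:HH} applies.

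Along $R\to R'$, a right deformation $\cat A$ is sent to the thick subcategory of $\cat A_{(R')}$ generated by $\cat B$. This is hom-bounded below by \eqref{eq:hom}, and it is a right deformation because $(\cat A_{(R')})_{(k)}\cong\cat A_{(k)}$. The last equivalence is equivariant for $\HH(k/R')\to\HH(k/R)$. So $c$ commutes with change of $R$.
\end{proof}

\begin{example}
Without a t-structure, one cannot require $\varphi$ to be an equivalence. Let $\cat B=\Perf(k[x]/(x^2))$ and $\cat A=\D^b(\operatorname{mod}k[x]/(x^4))$, with $\epsilon$ acting as $x^2$. Then $\cat A_{(k)}=\D^b(\operatorname{mod}k[x]/(x^2))$ strictly contains $\cat B$. The module $k\oplus k[x]/(x^3)$ is a self-extension of $k[x]/(x^2)$, so $\cat B$ generates $\cat A$. Thus $\cat A$ is a right deformation. By Theorem \ref{thm:HH}, it is the only one with its Hochschild class.
\end{example}

\subsection{The case of arbitrary categories}
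At first order and in characteristic zero, we can say exactly what happens with no boundedness at all. Let $R=R_m$, and let $\cat B$ be any stable $k$-linear category. Call $\chi\in\HH^m(\cat B/k)$ \emph{realizable} if there are a stable $R$-linear category $\cat A$ and a fully faithful $k$-linear functor $\varphi\colon\cat B\to\cat A_{(k)}$ such that $c(\cat A,\varphi)$ sends $u$ to $\chi$. A hom-complex $M$ of $\cat B$ is \emph{$\chi$-complete} if
\[
\varprojlim\bigl(\cdots\xrightarrow{\chi}M[-2m]\xrightarrow{\chi}M[-m]\xrightarrow{\chi}M\bigr)=0.
\]

\begin{theorem}\label{thm:criterion}
Let $\operatorname{char}k=0$. A class $\chi\in\HH^m(\cat B/k)$, $m\geq2$, is realizable if and only if every hom-complex of $\cat B$ is $\chi$-complete. In particular, all classes of odd degree $m\geq3$ are realizable.
\end{theorem}
\begin{proof}
View $u$ as a morphism $k\to k[m]$ in $\cat V$. The colimit of $k\to k[m]\to k[2m]\to\cdots$ in $\cat V$ has no cohomology. So $\Gamma H$ is $u$-complete for every $H\in\cat V$. With \eqref{eq:hom}, this proves necessity.

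For the converse, we first show that the cone $C$ of $u$ is compact in $\cat V$. If $m$ is even, then $k$ is resolved by the free graded commutative algebra $R[\lambda,\gamma]$, with $d\lambda=\epsilon$ and $d\gamma=\epsilon\lambda$. So $E=k[\lambda,\gamma]$, where $|\lambda|=1-m$ is odd. If $m$ is odd, the resolution is $R[\lambda]$. Then $E=k[\lambda]$, and we set $\gamma=\lambda^2$. In both cases $E/\gamma=k\oplus k\lambda$ is a perfect $E$-module and a nonsplit extension of $k$ by $k[m-1]$. Since $H^m(Z)=ku$, we get $C\cong(E/\gamma)[1]$.

Consequently $\RHom_Z(C,M)\to\RHom_E(C,LM)$ is an isomorphism for all $M\in\D(Z)$: it is so for $M\in\cat Z$, and both sides preserve colimits. This means that $u$ acts invertibly on the cone $N$ of $M\to\Gamma LM$. If $M$ is $u$-complete, then so is $N$, and therefore $N=0$.

Since $Z$ is free on $u$, the class $\chi$ defines a $Z$-linear structure on $\cat B$. If all hom-complexes are $\chi$-complete, Lemma \ref{lem:unit} now shows that $\eta\colon\cat B\to F(\cat B)_{(k)}$ is fully faithful. So $\chi$ is realizable. For odd $m$ we have $\chi^2=0$, and completeness is automatic.
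\end{proof}

For the graded field $k[v^{\pm1}]$ with $|v|=2$, the standard example of the curvature problem \cite{KL}, the class $v$ is not realizable. So the boundedness assumption in Theorem \ref{thm:HH} cannot be omitted.

\section{Unbounded derived categories}\label{s:unbounded}

\subsection{Setup and statement of the main result}
Let $\operatorname{char}k=0$ and $R=k[\epsilon]/(\epsilon^2)$, with $|\epsilon|=0$. Let $W$ be the vector space with basis $x_i,y_i,z_i,w_i$ for $i\in\mathbb N$. Put $U_0=\Sym(W)$, and let $\mm$ be the ideal generated by $W$. Let $\{-,-\}$ be the alternating biderivation of $U_0$ with
\[
\{x_i,y_i\}=w_i,\qquad\{w_i,z_i\}=1,
\]
and with all other brackets of basis elements zero. It does not satisfy the Jacobi identity, and the example depends on this failure.

Let $U$ be $U_0\oplus\epsilon U_0$ with the $R$-bilinear product $f*g=fg+\frac{\epsilon}{2}\{f,g\}$. This product is associative because $\epsilon^2=0$. The subspaces $F^n=\mm^n\oplus\epsilon\mm^{n-1}$, $n\geq1$, are two-sided ideals. Let $\mathfrak A$ be the category of left $U$-modules in which every element is killed by some $F^n$. It is a Grothendieck category. Its objects killed by $\epsilon$ form the category $\mathfrak B$ of $U_0$-modules in which every element is killed by a power of $\mm$.

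\begin{theorem}\label{thm:counter}
The category $\mathfrak A$ is a flat deformation of $\mathfrak B$ in the sense of \cite{LV1}. Let $\cat A$ be any cocomplete stable $R$-linear category with a t-structure and a t-exact $R$-linear equivalence $\cat A^b\cong\D^b(\mathfrak A)$. Then there is no t-exact equivalence $\cat A_{(k)}\cong\D(\mathfrak B)$. In particular, $\D(\mathfrak A)$ is not a derived deformation of $\D(\mathfrak B)$.
\end{theorem}

The proof rests on one computation. We write $k$ also for the module $U/F^1$.

\begin{lemma}\label{lem:vanish}
Let $Y_0$ be the derived tensor product $U_0\otimes_Uk$. Then $\Hom_{\D(U_0)}(k,Y_0)=0$.
\end{lemma}

\subsection{The proof of Lemma \ref{lem:vanish}}
Grade $\bigwedge W$ by placing $W$ in degree $-1$. For a basis element $a$, let $\partial_a$ be the contraction with the dual of $a$, and let $\mu_a$ be left exterior multiplication by $a$. Consider the following operators on $\bigwedge W$, of degrees $1$, $2$ and $3$:
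\[
b=\sum_i\mu_{w_i}\partial_{x_i}\partial_{y_i},\qquad
p=\sum_i\partial_{w_i}\partial_{z_i},\qquad
q=\sum_i\partial_{x_i}\partial_{y_i}\partial_{z_i}.
\]
On each element only finitely many terms are nonzero.

\smallskip
\emph{Step 1: $p$ is surjective, and $q$ is exact on $\ker p$.} On a product of elements involving disjoint sets of indices, $p$ and $q$ obey the graded Leibniz rule. Let $t\in\bigwedge W$, with $p^nt=0$. Choose $n$ indices $i$ not occurring in $t$. For $0\leq j\leq n$, let $s_j$ be $(n-j)!/n!$ times the $j$-th elementary symmetric polynomial in the corresponding elements $z_i\wedge w_i$. Then $s_0=1$, and $ps_j=s_{j-1}$ for $j\geq1$. Hence
\[
p\Bigl(\sum_{j=0}^{n-1}(-1)^js_{j+1}\wedge p^jt\Bigr)=t.
\]
Next suppose that $pt=qt=0$. Choose an index $i$ not occurring in $t$, and put $t'=z_i\wedge y_i\wedge x_i\wedge t$. Then $pt'=0$ and $qt'=t$.

Let $\Omega$ be the graded dual of $\bigwedge W$. We identify it with the graded commutative algebra of homogeneous, possibly infinite, linear combinations of products of the $\partial_a$. It contains $p$ and $q$. Dualizing, we find:
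\begin{equation}\label{eq:exact}
p\text{ is injective on }\Omega,\qquad\ker q=\operatorname{im}q\text{ on }\Omega/p\Omega.
\end{equation}

\smallskip
\emph{Step 2: a free resolution of $k$ over $U$.} Let $R[\lambda,\gamma]$ be the Tate resolution of $k$ over $R$. Thus $|\lambda|=-1$, $|\gamma|=-2$, and the differential $\delta$ is given by $\delta\lambda=\epsilon$ and $\delta\gamma=\epsilon\lambda$. Let $r_a$ be right multiplication by $a$ on $U$, and put $d_0=\sum_ar_a\partial_a$. With the Koszul sign rule, define
\[
P=U\otimes_k\textstyle\bigwedge W\otimes_kk[\lambda,\gamma],\qquad d=d_0+\epsilon b+\delta+\lambda p+\gamma q.
\]
We use graded commutators. From $[r_a,r_{a'}]=-\epsilon r_{\{a,a'\}}$ and $[p,b]=-q$ we get
\begin{align*}
d_0^2&=-\epsilon\sum_ir_{w_i}\partial_{x_i}\partial_{y_i}-\epsilon p,&
[d_0,\epsilon b]&=\epsilon\sum_ir_{w_i}\partial_{x_i}\partial_{y_i},&
[\delta,\lambda p]&=\epsilon p,\\
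[\epsilon b,\lambda p]&=-\epsilon\lambda q,&
[\delta,\gamma q]&=\epsilon\lambda q.
\end{align*}
All other squares and commutators of the five summands of $d$ vanish. So $d^2=0$, and $P$ is a complex of free left $U$-modules in nonpositive degrees.

Give $P$ the increasing filtration by the sum of the polynomial degree in $U$ and the exterior degree. The associated graded complex is $K\otimes_kR[\lambda,\gamma]$, where $K=(U_0\otimes\bigwedge W,d_0)$ is the Koszul resolution of $k$. It is acyclic in positive weights. So the cohomology of $P$ is one-dimensional, in degree $0$. Since $W$ and $\epsilon$ consist of boundaries, $P$ resolves the module $k$.

\smallskip
\emph{Step 3: the computation.} By Step 2, $Y_0=P/\epsilon P$ is $K\otimes k[\lambda,\gamma]$ with differential $d_0+\lambda p+\gamma q$. In each degree only finitely many monomials $\nu$ in $\lambda,\gamma$ contribute. So, as a graded space,
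\[
\RHom_{U_0}(k,Y_0)=\Hom_{U_0}(K,Y_0)=\prod_\nu\nu\cdot\Hom_{U_0}(K,K).
\]
It contains the subcomplex $\prod_\nu\nu\cdot\Omega$, whose differential is multiplication by $\lambda p+\gamma q$. Both complexes are complete for the filtration by the degree of $\nu$. On graded pieces the inclusion is the quasi-isomorphism $\Omega\to\Hom_{U_0}(K,K)$. Hence the inclusion is a quasi-isomorphism.

Since $p$ is injective on $\Omega$, the $\gamma$-adic filtration shows in the same way that this subcomplex is quasi-isomorphic to its quotient
\[
\prod_{n\geq0}\lambda\gamma^n\cdot\Omega/p\Omega,\qquad\text{with differential }\gamma q.
\]
A cocycle of degree $0$ is a sum $\sum_n\lambda\gamma^ne_n$, with $e_n\in\Omega/p\Omega$ of degree $2n+1$ and $qe_n=0$. By \eqref{eq:exact} we can write $e_n=qe'_n$. Since $q$ has degree $3$, this forces $e_0=0$. So the cocycle is the coboundary of $-\sum_{n\geq1}\lambda\gamma^{n-1}e'_n$. \qed

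\subsection{The proof of Theorem \ref{thm:counter}}
By \cite[\S3]{LV1}, $\mathfrak A$ is flat if its injectives are coflat. Over $R$ this means that $\ker\epsilon=\operatorname{im}\epsilon$ on every injective $Q\in\mathfrak A$. An element of $Q$ killed by $\epsilon$ defines a morphism $U_0/\mm^n\to Q$ for some $n$. Multiplication by $\epsilon$ embeds $U_0/\mm^n$ in $U/F^{n+1}$. Extending the morphism along this embedding shows that the element is a multiple of $\epsilon$. So $\mathfrak A$ is a flat deformation of $\mathfrak B$.

Let $\cat A$ be as in the statement. We identify the heart of $\cat A_{(k)}$ with $\mathfrak B$ by means of $\cat A^\heartsuit\cong\mathfrak A$. Since $\cat A$ is cocomplete, $\iota\colon\cat A_{(k)}\to\cat A$ has the left adjoint $k\otimes_R-$. Let $Y$ be its value on the module $k\in\mathfrak A$. Then $Y\in(\cat A_{(k)})_{\leq0}$ and $H^0Y=k$.

On the bounded objects of $(\cat A_{(k)})_{\geq-n}$, the truncation $\tau_{\geq-n}Y$ corepresents the functor $\Map_{\cat A}(k,\iota(-))$. So the tower $(\tau_{\geq-n}Y)_n$ in $\D^b(\mathfrak A)_{(k)}$ depends only on $\cat A^b$, and we may compute it in $\D(\mathfrak A)$. The inclusion of $\mathfrak A$ into all $U$-modules induces a t-exact, colimit preserving $R$-linear functor $\D(\mathfrak A)\to\D(U)$. The resulting functor
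\[
j\colon\D(\mathfrak A)_{(k)}\to\D(U)_{(k)}=\D(U_0)
\]
is t-exact and commutes with $k\otimes_R-$. It therefore sends our tower to $(\tau_{\geq-n}Y_0)_n$.

Suppose that $\cat A_{(k)}$ is t-exactly equivalent to $\D(\mathfrak B)$. Represent the image of $Y$ by a complex in nonpositive degrees. Its term of degree $0$ gives an object $V$ of the heart and a morphism $V\to Y$ which is surjective on $H^0$. Choose an element of $V$ with nonzero image in $k$. It is killed by some $\mm^N$, so we may take $V=U_0/\mm^N$.

Applying $j$ to the morphisms $V\to\tau_{\geq-n}Y$, we obtain compatible morphisms $V\to\tau_{\geq-n}Y_0$ in $\D(U_0)$. Since $Y_0=\varprojlim\tau_{\geq-n}Y_0$, they lift to a morphism $V\to Y_0$ which is nonzero on $H^0$. On the other hand, $V$ has a finite filtration whose quotients are direct sums of copies of $k$. So $\Hom_{\D(U_0)}(V,Y_0)=0$ by Lemma \ref{lem:vanish}. This is a contradiction. \qed

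\begin{thebibliography}{99}

\bibitem{AGH} B. Antieau, D. Gepner and J. Heller, \emph{K-theoretic obstructions to bounded t-structures}, Invent. Math. \textbf{216} (2019).

\bibitem{BKP} A. Blanc, L. Katzarkov and P. Pandit, \emph{Generators in formal deformations of categories}, Compos. Math. \textbf{154} (2018).

\bibitem{BC} \emph{Bridgeland stability conditions and derived base change}, preprint, arXiv:2612.46312.

\bibitem{GLSV} F. Genovese, W. Lowen, J. Symons and M. Van den Bergh, \emph{Deformations of triangulated categories with t-structures via derived injectives}, arXiv:2411.15359.

\bibitem{GLV1} F. Genovese, W. Lowen and M. Van den Bergh, \emph{T-structures and twisted complexes on derived injectives}, Adv. Math. \textbf{387} (2021); arXiv:1905.07429.

\bibitem{GLV2} F. Genovese, W. Lowen and M. Van den Bergh, \emph{T-structures on dg-categories and derived deformations}, arXiv:2212.12564.

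\bibitem{Ha} F. Haiden, \emph{3-d Calabi--Yau categories for Teichm\"uller theory}, arXiv:2104.06018.

\bibitem{Hau} R. Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{Iw1} I. Iwanari, \emph{Hochschild cohomology and deformation theory of stable $\infty$-categories with t-structures}, arXiv:2506.21867.

\bibitem{Iw2} I. Iwanari, \emph{Categorified Koszul duality and deformation theory of higher categories}, arXiv:2611.23899.

\bibitem{Ka} K. Kawatani, \emph{Stability conditions and infinitesimal deformation of curves}, arXiv:2605.04529.

\bibitem{KL} B. Keller and W. Lowen, \emph{On Hochschild cohomology and Morita deformations}, Int. Math. Res. Not. (2009).

\bibitem{Kr} H. Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005).

\bibitem{LL} A. Lehmann and W. Lowen, \emph{Hochschild cohomology and extensions of triangulated categories}, arXiv:2503.13700.

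\bibitem{LV1} W. Lowen and M. Van den Bergh, \emph{Deformation theory of abelian categories}, Trans. Amer. Math. Soc. \textbf{358} (2006).

\bibitem{LV2} W. Lowen and M. Van den Bergh, \emph{The curvature problem for formal and infinitesimal deformations}, arXiv:1505.03698.

\bibitem{DAGX} J. Lurie, \emph{Derived algebraic geometry X: Formal moduli problems}, 2011.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{Ma} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

\bibitem{Pr} A. Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\end{thebibliography}

\end{document}
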